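\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\en}{\operatorname{in}}
\newcommand{\ex}{\operatorname{out}}
\newcommand{\Z}{\mathbb{Z}}

\title{How Many DAGs Cover the Approximate Shortest Paths?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{DAG cover} of a directed graph is a family of DAGs on its vertices that never underestimate a distance, and such that each distance is approximated within a factor $\alpha$ in one of them. Assadi, Hoppenworth, and Wein showed that $O(\log n)$ DAGs and $\tilde O(m)$ additional edges give polylogarithmic distortion, and Filtser reduced the distortion to $O(\log n\log\log n)$. For this edge budget, a polynomial lower bound on the number of DAGs was known only for $\alpha=1$, and was conjectured to extend to approximate distances.

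We prove the conjecture in nearly the strongest possible form. Any distortion $o(\log n)$ requires $n^{1-o(1)}$ DAGs, even for unweighted graphs and with $m^{1+o(1)}$ additional edges, while $n$ DAGs always suffice. For $\alpha\ge\log n\,(\log\log n)^{1+\eps}$ we determine the number of DAGs up to a constant factor: it is $\Theta(1+\log n/\log(\alpha/\log n))$. Our upper bound also saves a logarithmic factor in the number of edges. The distortion at which the number of DAGs stops being polynomial is thus known up to a factor $O(\log\log n)$. We do not remove this factor, but we show that any asymptotic improvement of Filtser's distortion would improve Seymour's 1995 bound on the integrality gap of feedback arc set.
\end{abstract}

\section{Introduction}

Tree covers approximate the distances of an undirected graph by those of a few trees. Assadi, Hoppenworth, and Wein~\cite{AHW25} proposed a directed counterpart in which DAGs take the place of trees. Subgraphs are not enough for this purpose, as a directed cycle shows, so the DAGs are given a budget of new edges.

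\paragraph{Defining the problem.}
Throughout, $G$ is a directed graph with $n$ nodes and $m$ edges.

\begin{definition}[\cite{AHW25}]
An \emph{$\alpha$-distance-preserving DAG cover} of $G$, or \emph{$\alpha$-cover}, is a family $D_1,\dots,D_g$ of weighted DAGs on $V(G)$ such that, for all nodes $s,t$,
\[
\dist_G(s,t)\le \min_i \dist_{D_i}(s,t)\le \alpha\cdot\dist_G(s,t).
\]
Its \emph{additional edges} are the ordered pairs in $\bigcup_i E(D_i)\setminus E(G)$.
\end{definition}

The $n$ shortest-path trees of $G$ form a $1$-cover with no additional edges. The main upper bound of~\cite{AHW25} gives, for polynomially bounded weights, $O(\log n)$ DAGs with $O((m+n)\log^3 n)$ additional edges and distortion $O(\log^3n\log\log n)$. Filtser~\cite{Fil26} lowered the distortion to $O(\log n\log\log n)$ and kept the other parameters.

Much less was known from below. With $m^{1+\eps}$ additional edges, for a small constant $\eps$, exact covers need $\Omega(n^{1/6})$ DAGs~\cite{AHW25}. Bhore et al.~\cite{BCC26} showed that $\Omega(\log n)$ DAGs are needed when $\alpha<2$. These results leave room for a cover with constant distortion, $O(\log n)$ DAGs and $\tilde O(m)$ additional edges. The central question of~\cite{AHW25} is how the number of DAGs depends on $\alpha$ under this edge budget. Its authors conjecture that their lower bound extends both to approximate distances and to a larger polynomial.

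\subsubsection*{Our Results.}

Our main theorem proves both parts of the conjecture at once.

\begin{theorem}\label{thm:poly}
For all $\alpha,K\ge1$ and all sufficiently large $n$, there is an unweighted $n$-node directed graph in which every $\alpha$-cover with at most $Km$ additional edges has at least
\[
\frac{n}{(2^{\alpha}K)^{O(1)}\cdot 2^{O(\sqrt{\log n\log\log n})}}
\]
DAGs. The implied constants are absolute.
\end{theorem}

So with distortion $o(\log n)$ and $m^{1+o(1)}$ additional edges, one cannot beat the shortest-path trees by more than a factor $n^{o(1)}$. Likewise, for each $\eps>0$ there is $c_\eps>0$ such that distortion $c_\eps\log n$ with $m^{1+c_\eps}$ additional edges requires $n^{1-\eps}$ DAGs. It follows that stochastic embeddings into DAGs~\cite{AHW25,Fil26} with $\tilde O(m)$ edges per DAG have expected distortion $\Omega(\log n)$, since $O(\log n)$ samples from one form a cover with twice its distortion.

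Slightly above logarithmic distortion, the number of DAGs collapses. The next two theorems show exactly how it behaves there.

\begin{theorem}\label{thm:upper}
There is $\alpha_0=O(\log n\log\log n)$ such that the following holds for all $\alpha\ge2\alpha_0$. Every $n$-node directed graph with integer weights in $[1,W]$ has an $\alpha$-cover by $O(1+\log n/\log(\alpha/\alpha_0))$ DAGs, each with $O((m+n)\log(nW))$ edges.
\end{theorem}

For polynomial $W$ this uses $O((m+n)\log^2 n)$ edges in total, a logarithmic factor fewer than~\cite{AHW25,Fil26}. That saving is what is new in Theorem~\ref{thm:upper}: the number of DAGs also follows from Filtser's embedding by Markov's inequality. His construction runs in near-linear time, whereas we make no claim about running time.

\begin{theorem}\label{thm:few}
There is a constant $\delta>0$ such that, for all $\alpha\ge1$ and all sufficiently large $n$, there is an unweighted $n$-node directed graph in which every $\alpha$-cover with at most $n^\delta m$ additional edges has $\Omega(\log n/\log(2+\alpha/\log n))$ DAGs.
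\end{theorem}

The table gives the resulting worst-case number of DAGs for polynomially bounded weights and $\tilde O(m+n)$ additional edges. Here $\eps>0$ is any constant and $C$ is a large constant.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Distortion $\alpha$ & Number of DAGs\\\hline
$o(\log n)$ & $n^{1-o(1)}$\\
at most $c_\eps\log n$ & between $n^{1-\eps}$ and $n$\\
$C\log n\log\log n$ & between $\Omega(\log n/\log\log\log n)$ and $O(\log n)$\\
at least $\log n\,(\log\log n)^{1+\eps}$ & $\Theta(1+\log n/\log(\alpha/\log n))$
\end{tabular}
\end{center}

We have not been able to decide whether the drop from polynomial to logarithmic occurs at $\log n$, at $\log n\log\log n$, or in between. Our last result ties this question to a much older one. For a directed multigraph, let $\tau$ be the least number of edges meeting all cycles. Let $\tau^*$ be the least total of nonnegative edge lengths under which every cycle has length at least~$1$. Let $\gamma(k)$ be the largest ratio $\tau/\tau^*$ over loopless directed multigraphs with at most $k$ edges and at least one cycle. This is the integrality gap of feedback arc set. The bounds
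\[
\Omega(\log k)\le\gamma(k)\le O(\log k\log\log k)
\]
go back to Seymour's paper~\cite{Sey95}, and to our knowledge neither has been improved.

\begin{theorem}\label{thm:gap}
For every $\eps>0$ there is $\delta>0$ such that, for all sufficiently large $n$, there is an unweighted $n$-node directed graph in which every cover with distortion at most $\gamma(\lfloor n^\delta\rfloor)/18$ and at most $n^\delta m$ additional edges has at least $n^{1-\eps}$ DAGs.
\end{theorem}

Hence either Filtser's distortion can be improved by at most a constant factor, even with $n^{0.99}$ DAGs and $m^{1+o(1)}$ additional edges, or Seymour's upper bound is not tight.

\paragraph{Additional Related Work.}
Haeupler, Jiang, and Saranurak~\cite{HJS26} allow several copies of each vertex, and obtain distortion $1+o(1)$ with a single DAG of size $m^{1+o(1)}$. Theorem~\ref{thm:poly} shows that the copies are indispensable. Bhore et al.~\cite{BCC26} study covers with Steiner vertices for planar and bounded-treewidth graphs. The same $\log\log n$ gap appears in the loss of directed low-diameter decompositions~\cite{BFHL25}.

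\section{Technical Overview}

\subsection{Lower Bounds}
We keep the framework of~\cite{AHW25}. Start from a layered graph with many unique paths, built from Behrend's sets~\cite{Beh46} and Hesse's alternating product~\cite{Hes03}. Replace each node by a strongly connected block, attach the edges to the blocks at random, and take a union bound over topological orders. In~\cite{AHW25} the blocks are bidirected cliques, so a DAG that orders a block badly loses very little distance there. We make two changes.

First, our blocks come from a graph $H$ with no short cycles in which every vertex order has many backward edges. A path crosses a block along one edge of $H$. If that edge is backward, any other way through the block is about as long as a cycle. The DAG could still avoid the detour by using an additional edge that jumps over one endpoint. We rule this out by replacing each vertex of $H$ with $q$ twins. The twin by which a path leaves a block is independent of the edge by which it enters, so the jumps would take about $q$ additional edges per edge of $G$.

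Second, we attach the randomness to whole lines of a Behrend graph, and use the alternating product only on a small auxiliary factor. This gives $n^{2-o(1)}$ mutually independent groups of paths. One order can suit fewer than $n$ groups, so $n^{1-o(1)}$ DAGs are needed. No expansion or matching argument is required.

\subsection{Upper Bound}
As in~\cite{AHW25,Fil26}, we order the vertices along a random hierarchy of clusters and bypass each backward edge through a cluster containing it. Those papers connect the clusters at the two ends of an edge for every \emph{pair} of scales. We observe that it is enough to connect clusters of the \emph{same} scale.

\section{Notation}
We write $\log$ for $\log_2$. An \emph{order} is a linear order on vertices, and an edge $(u,v)$ is \emph{backward} if $v<u$. Thus $\tau(H)$ is the least number of backward edges over all orders of $H$. Cycles and walks in directed graphs are directed. We use the Chernoff bound in the following form: a sum of independent $[0,1]$-valued variables with mean at least $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

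\section{An upper bound for DAG covers with $\tilde O(m)$ additional edges}

In this section we prove Theorem~\ref{thm:upper}. For $X\subseteq V(G)$, let $\Delta(X)=\max_{x,y\in X}\dist_G(x,y)$. A \emph{laminar order} is an order of $V(G)$ together with a binary tree that recursively splits $V(G)$ into intervals, down to singletons. These intervals are the \emph{clusters}. For a backward edge $e$, let $\pen(e)=\Delta(C)$, where $C$ is the smallest cluster containing both ends of $e$. For a forward edge, let $\pen(e)=0$.

\subsection{A Random Laminar Order}
The next lemma is not new in substance. Filtser~\cite{Fil26} uses such orders, and the proof is Seymour's region growing~\cite{Sey95,ENSS98} followed by minimax duality, as in~\cite{Bar98}. We include it for completeness.

\begin{lemma}\label{lem:laminar}
There is a distribution over laminar orders such that $\mathbb E[\pen(e)]\le\beta\, w(e)$ for every edge $e$, where $\beta=O(\log n\log\log n)$.
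\end{lemma}
\begin{proof}
By the minimax theorem, it suffices to find, for any costs $c\ge0$ with $\sum_e c(e)w(e)=1$, a laminar order with finite penalties and $\sum_e c(e)\pen(e)\le\beta$. Let $E(X)$ be the set of edges inside $X$, and put
\[
\vol(X)=\frac{|X|}{n}+\sum_{e\in E(X)}c(e)w(e),\qquad \Lambda=\ln\ln(2n)-\ln\ln2 .
\]
We show by induction that every nonempty $X$ with $\Delta(X)<\infty$ has a laminar order of total cost at most $3\Lambda\vol(X)\ln(n\vol(X))$. Listing the strongly connected components in topological order then gives $\beta=6\Lambda\ln(2n)$.

Singletons cost nothing. Otherwise, write $\Delta=\Delta(X)$ and $V=\vol(X)\le2$, and choose $x,y\in X$ with $\dist_G(x,y)=\Delta$. For $r\in[0,\Delta/3]$ let $S_r=\{a\in X:\dist_G(x,a)\le r\}$. Let $\partial S_r$ be the set of edges of $E(X)$ leaving $S_r$, and define
\[
f(r)=\vol(S_r)+\sum_{(a,b)\in\partial S_r}c(a,b)\,\bigl(r-\dist_G(x,a)\bigr).
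\]
Each factor $r-\dist_G(x,a)$ is at most $w(a,b)$. So $f$ is nondecreasing and piecewise linear, with slope $c(\partial S_r)$, and $\vol(X\setminus S_r)\le V-f(r)$.

Define $\bar f$ in the same way from the balls around $y$ in the reversed graph. The two balls are disjoint. An edge $(a,b)$ from the first ball to the second contributes to $f(r)+\bar f(r)$ at most $c(a,b)(2r-\Delta+w(a,b))\le c(a,b)w(a,b)$. Hence $f+\bar f\le V$, and by symmetry we may assume $f(\Delta/3)\le V/2$.

Since also $f\ge1/n$, the monotone function $\ln\ln(V/f(r))$ drops by at most $\Lambda$ on $[0,\Delta/3]$. So at some $r$ its derivative is at least $-3\Lambda/\Delta$, which means
\[
\Delta\cdot c(\partial S_r)\le3\Lambda f(r)\ln(V/f(r)).
\]
Place $X\setminus S_r$ before $S_r$ and recurse on both sets. They are nonempty, and the backward edges between them are those of $\partial S_r$. With $f=f(r)$, the total cost is at most
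\[
3\Lambda\bigl[f\ln(V/f)+f\ln(nf)+(V-f)\ln(nV)\bigr]=3\Lambda V\ln(nV).\qedhere
\]
\end{proof}

\subsection{Construction of the DAGs}
Fix a laminar order with finite penalties. Let $d_0=0$, and $d_i=2^{i-1}$ for $1\le i\le1+\lceil\log(nW)\rceil$. Let $C_i(v)$ be the largest cluster $C\ni v$ with $\Delta(C)\le d_i$. For each $i$ these \emph{scale-$i$ clusters} partition $V(G)$ into intervals, and the partitions get coarser as $i$ grows.

Let $F$ be the standard two-hop shortcutting of the order: join every earlier vertex to the median, join the median to every later vertex, and recurse on the two halves. It has $O(n\log n)$ forward pairs, and any $x<y$ are joined by at most two of them. We build two DAGs.
\begin{itemize}
\item $D^+$ contains $F$. For each edge $(u,v)$ and each $i$ such that $C_i(u)$ lies before $C_i(v)$, it also contains the edge from $\last(C_i(u))$ to $\first(C_i(v))$.
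\item $D^-$ contains the reverses of the pairs in $F$.
\end{itemize}
Each edge $(x,y)$ gets weight $\dist_G(x,y)$, and is omitted if this is infinite. Both graphs are acyclic, underestimate no distance, and have $O((m+n)\log(nW))$ edges. Because clusters are intervals, any $x\le y$ in a cluster $C$ satisfy
\begin{equation}\label{eq:hop}
\dist_{D^+}(x,y)\le2\Delta(C)\qquad\text{and}\qquad\dist_{D^-}(y,x)\le2\Delta(C).
\end{equation}

\subsection{Distortion Analysis}
\begin{claim}\label{clm:route}
Every $s$--$t$ path $\pi$ in $G$ satisfies $\min\{\dist_{D^+}(s,t),\dist_{D^-}(s,t)\}\le w(\pi)+28\sum_{e\in\pi}\pen(e)$.
\end{claim}
\begin{proof}
For each backward edge $e$ of $\pi$, take the least $i$ with $d_i\ge\pen(e)$. Then $d_i\le2\pen(e)$, and one scale-$i$ cluster contains both ends of $e$. Collect these clusters, together with the scale-$0$ singletons of the vertices of $\pi$. Let $X_1<\dots<X_k$ be the maximal members of the collection, and let $a_j$ be the scale at which $X_j$ was collected. Then $\sum_jd_{a_j}\le2\sum_{e\in\pi}\pen(e)$. All edges of $\pi$ between different $X_j$ are forward, so $\pi$ visits $X_1,\dots,X_k$ in this order.

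If $k=1$, the claim follows from~\eqref{eq:hop}. Otherwise, let $(u,v)$ be the edge of $\pi$ from $X_j$ to $X_{j+1}$, and let $i=\max(a_j,a_{j+1})$. We have $X_j\subseteq C_i(u)$ and $X_{j+1}\subseteq C_i(v)$, with equality in at least one case. So $C_i(u)\ne C_i(v)$, and $C_i(u)$ lies before $C_i(v)$. In $D^+$ we can therefore travel
\[
\last(X_j)\leadsto\last(C_i(u))\to\first(C_i(v))\leadsto\first(X_{j+1})
\]
at cost at most $2d_i+(2d_i+w(u,v))+2d_i\le w(u,v)+6(d_{a_j}+d_{a_{j+1}})$. Inside $X_j$, we go from $\first(X_j)$, or $s$, to $\last(X_j)$, or $t$, at cost at most $2d_{a_j}$. The total is at most $w(\pi)+14\sum_jd_{a_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\alpha_0=1+28\beta$. Sample a laminar order from Lemma~\ref{lem:laminar} and build $D^+$ and $D^-$. By Claim~\ref{clm:route} and Markov's inequality, a fixed pair has distortion above $\alpha$ in both with probability at most $\alpha_0/\alpha$. After $1+\lfloor2\log n/\log(\alpha/\alpha_0)\rfloor$ independent samples, the expected number of pairs that failed every time is below $1$.
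\end{proof}

\section{A lower bound for approximate DAG covers with $\tilde O(m)$ additional edges}

We prove Theorems~\ref{thm:poly}, \ref{thm:few} and~\ref{thm:gap} with one construction. Sections~\ref{sec:obstacles} and~\ref{sec:directions} provide its ingredients, and Section~\ref{sec:graph} defines the graph. Section~\ref{sec:analysis} reduces DAG covers of it to families of orders. The last two subsections choose the parameters.

\subsection{Obstacles}\label{sec:obstacles}

\begin{definition}
A \emph{$(\Gamma,\varphi)$-obstacle} is a simple loopless directed graph $H$, with at least one edge, such that
\begin{enumerate}
\item in every order, at least $\varphi|E(H)|$ edges are backward, and
\item for every edge $(u,v)$, every $u$--$v$ walk with more than one edge has at least $\Gamma$ edges.
\end{enumerate}
Its \emph{size} is $h=|V(H)|+|E(H)|$.
\end{definition}

\begin{claim}\label{clm:subdivide}
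Let $H$ arise from a loopless directed multigraph $H_0$ by replacing each edge with a path of at least two edges. If every cycle of $H$ has at least $\Gamma$ edges, then $H$ is a $(\Gamma,\tau(H_0)/|E(H)|)$-obstacle.
\end{claim}
\begin{proof}
Subdividing edges does not change $\tau$, which gives the first property. For every edge $(u,v)$ of $H$, either $u$ has out-degree one or $v$ has in-degree one. So every longer $u$--$v$ walk begins or ends with this edge, and the rest of the walk is a nonempty closed walk.
\end{proof}

The next lemma is a version of the known examples showing $\gamma(k)=\Omega(\log k)$.

\begin{lemma}\label{lem:obstacle}
For all integers $k\ge3$ and $s\ge2$ there is a $(ks,\frac1{4s})$-obstacle of size $s\cdot2^{O(k)}$.
\end{lemma}
\begin{proof}
Erd\H{o}s and Sachs~\cite{ES63} showed that there is a $100$-regular undirected graph of girth at least $k$ on $\nu=2^{O(k)}$ vertices. Two orientations with the same out-degrees differ on a union of cycles, so this graph has at most $101^\nu$ acyclic orientations. By Hoeffding's inequality, a random orientation disagrees with a fixed one on at most a quarter of the $50\nu$ edges with probability at most $e^{-50\nu/8}<101^{-\nu}$. Hence some orientation $H_0$ has $\tau(H_0)\ge|E(H_0)|/4$. Replace each edge with a path of $s$ edges and apply Claim~\ref{clm:subdivide}.
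\end{proof}

\begin{lemma}\label{lem:gapobstacle}
For every $k\ge2$ there is a $(\Gamma,\varphi)$-obstacle of size $h=O(k^2)$ with $\varphi\Gamma\ge\gamma(k)/3$ and $\varphi\ge1/h$.
\end{lemma}
\begin{proof}
Let $H_0$ attain $\gamma(k)$ and have no isolated vertices. Let $(x_e)$ be optimal lengths, of total $\tau^*\in[1,k]$. Replace each edge $e$ with a path of $\lfloor kx_e\rfloor+2$ edges. The result has at most $k\tau^*+2k\le3k\tau^*$ edges, and each of its cycles has at least $k$ edges. Apply Claim~\ref{clm:subdivide} with $\Gamma=k$.
\end{proof}

\subsection{Rigid Directions}\label{sec:directions}

Call a subset $U$ of an abelian group \emph{$L$-rigid} if, for $1\le t\le L$ and $a,a_1,\dots,a_t\in U$, the equation $a_1+\dots+a_t=ta$ forces $a_1=\dots=a_t=a$. In particular, $ta$ determines $a$.

\begin{lemma}[cf.~\cite{Beh46}]\label{lem:rigid}
For all $N,L\ge2$ there is an $L$-rigid set of size $N$ in an abelian group of order at most $N\cdot2^{O(\sqrt{\log N\log L}+\log L)}$.
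\end{lemma}
\begin{proof}
Let $k=\lceil\sqrt{\log N/\log L}\,\rceil$ and $r=\lceil N^{1/k}\rceil$. In $\Z_{Lr}^k\times\Z_{Lkr^2}$, take any $N$ points $(x,\|x\|^2)$ with $x\in\{0,\dots,r-1\}^k$. Sums of at most $L$ of them do not wrap around. If $\sum_i x_i=tx$ and $\sum_i\|x_i\|^2=t\|x\|^2$, then $\sum_i\|x_i-x\|^2=0$. The order of the group is $kL^{k+1}r^{k+2}\le k(2L)^{k+2}N^{1+2/k}$.
\end{proof}

\subsection{Random Graph Construction}\label{sec:graph}

The construction takes a number of nodes $n$, a $(\Gamma,\varphi)$-obstacle $H$ of size $h$, and integers $\ell,q\ge2$. By Lemma~\ref{lem:rigid}, fix an $(\ell+1)$-rigid set $\{b_i:i\in\Z_q\}$ in a group $B$ of order $(\ell q)^{O(1)}$. Put
\begin{equation}\label{eq:params}
Q=(\ell+2)|B|^2hq=(h\ell q)^{O(1)},\qquad R=2^{C_1(\sqrt{\log n\log\ell}+\log\ell)},\qquad N=\Bigl\lfloor\frac n{QR}\Bigr\rfloor,
\end{equation}
where $C_1$ is a large absolute constant. We assume that
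\begin{equation}\label{eq:assume}
N\ge hq .
\end{equation}
By Lemma~\ref{lem:rigid} again, fix an $(\ell+1)$-rigid set $U$ of size $N$ in a group $A$ with $N\le|A|\le RN$.

\paragraph{Blocks.}
For each \emph{layer} $j\in\{0,\dots,\ell+1\}$, each $x\in A$ and each $y\in B^2$, the graph $G$ has a \emph{block} $(j,x,y)$. Its vertex set is a copy of $V(H)\times\Z_q$. It has an edge from $(u,i)$ to $(v,i')$ for all $(u,v)\in E(H)$ and all $i,i'\in\Z_q$. This makes at most $Q|A|\le n$ nodes, and we add isolated nodes to reach exactly $n$.

\paragraph{Lines.}
A \emph{line} is a pair $\lambda=(x,a)\in A\times U$. For each line $\lambda$ and each layer $j$, choose
\[
(u_{\lambda,j},v_{\lambda,j})\in E(H)\qquad\text{and}\qquad r_{\lambda,j},\,r'_{\lambda,j}\in\Z_q
\]
uniformly at random, all independently. These are the only random choices.

\paragraph{Links.}
For $j\in\{1,\dots,\ell+1\}$, let $\sigma_j(i)=(b_i,0)$ if $j$ is odd and $\sigma_j(i)=(0,b_i)$ if $j$ is even. For every line $\lambda=(x,a)$, every such $j$, every $y\in B^2$ and every $i\in\Z_q$, add an edge
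\begin{align*}
\text{from }&(v_{\lambda,j-1},\ i+r'_{\lambda,j-1})&&\text{in block }(j-1,\ x+(j-1)a,\ y)\\
\text{to }&(u_{\lambda,j},\ i+r_{\lambda,j})&&\text{in block }(j,\ x+ja,\ y+\sigma_j(i)).
\end{align*}
We call it a \emph{link} of \emph{step} $j$, with line $\lambda$ and \emph{index} $i$. Its two blocks determine $a$, $x$ and $i$, so any two blocks are joined by at most one link. This completes the construction. All edges have weight $1$.

\paragraph{Critical paths.}
A \emph{critical path} $\pi$ is specified by a line $\lambda=(x,a)$, a point $y\in B^2$ and two indices $i_0,i_1\in\Z_q$. We write $i_j$ for $i_{j\bmod2}$. The path starts in block $(0,x,y)$, and at step $j$ it takes the link with line $\lambda$ and index $i_j$. Let $X_0,\dots,X_{\ell+1}$ be its blocks. For $1\le j\le\ell$, it enters and leaves $X_j$ at the distinct vertices
\[
\en_j=(u_{\lambda,j},\ i_j+r_{\lambda,j})\qquad\text{and}\qquad\ex_j=(v_{\lambda,j},\ i_{j+1}+r'_{\lambda,j}),
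\]
and it uses the edge between them. It begins at the tail of its first link and ends at the head of its last, so it has $2\ell+1$ edges. We identify $\pi$ with the tuple $(\lambda,y,i_0,i_1)$. The blocks $X_j$ do not depend on the random choices.

There are $|A|N\ge N^2$ lines. Each carries $|B|^2q^2$ critical paths, for a total of $M=|A|N|B|^2q^2$. The graph has $(\ell+1)M/q$ links and, by~\eqref{eq:assume}, at most $(\ell+2)M/q$ other edges. Hence
\begin{equation}\label{eq:m}
N^2\le m\le4\ell M/q .
\end{equation}
In particular, $m\ge n$ whenever the bounds below are nontrivial.

\begin{claim}\label{clm:unique}
Let $\pi$ be a critical path.
\begin{enumerate}
\item Every walk in $G$ between the endpoints of $\pi$ uses exactly the links of $\pi$.
\item If $j'\ge j+2$, then no other critical path visits both $X_j$ and $X_{j'}$. Consequently $M\le n^2$.
\end{enumerate}
\end{claim}
\begin{proof}
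Such a walk uses one link of each step. The displacements of these links in $A$ lie in $U$ and sum to $(\ell+1)a$, so all of them equal $a$. Rigidity in the first coordinate of $B^2$ shows that every odd step has index $i_1$. Rigidity in the second shows that every even step has index $i_0$. So the walk visits the blocks of $\pi$, and therefore uses its links.

For the second part, the displacement from $X_j$ to $X_{j'}$ in $A$ is $(j'-j)a$, which determines $a$. Steps of both parities lie between the two blocks, so the displacement in $B^2$ determines $i_0$ and $i_1$. Then $X_j$ determines $x$ and $y$.
\end{proof}

\subsection{From DAG Covers to Orders}\label{sec:analysis}

Given an order $<$ of $V(G)$, call a layer $j\in\{1,\dots,\ell\}$ \emph{inverted} for $\pi$ if $\ex_j<\en_j$.

\begin{claim}\label{clm:prob}
For a fixed order, a fixed critical path and a fixed layer $j\in\{1,\dots,\ell\}$, the layer is inverted with probability at least $\varphi$. This event depends only on the random choices made for $(\lambda,j)$, where $\lambda$ is the line of the path.
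\end{claim}
\begin{proof}
The pair $(\en_j,\ex_j)$ is a uniformly random edge of the block $X_j$, determined by those choices. Another way to sample such an edge is to pick one random twin $(u,\cdot)$ for every $u\in V(H)$, and then a random edge between the chosen twins. The chosen twins induce a copy of $H$, and at least a $\varphi$ fraction of its edges are backward.
\end{proof}

We now isolate the additional edges that can shorten a DAG's route along $\pi$. A pair $(z,z')$ \emph{helps} $\pi$ if $z\in X_j$ and $z'\in X_{j'}$, and one of the following holds:
\begin{enumerate}
\item[(a)] $j'\ge j+2$;
\item[(b)] $j'=j+1$, $1\le j\le\ell$, and $z=\en_j$;
\item[(c)] $j'=j+1$, $1\le j'\le\ell$, and $z'=\ex_{j'}$.
\end{enumerate}

\begin{claim}\label{clm:help}
Every pair helps at most two critical paths. Hence $Km$ additional edges help at most $8K\ell M/q$ critical paths.
\end{claim}
\begin{proof}
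In case (a) the path is unique by Claim~\ref{clm:unique}. If $j'=j+1$, the two blocks determine $\lambda$ and $i_{j+1}$. In case (b), the vertex $z=(u_{\lambda,j},i_j+r_{\lambda,j})$ determines the other index $i_j$. In case (c), the vertex $z'$ determines the other index $i_{j+2}$ in the same way. Then $X_j$ determines $y$. So each of (b) and (c) accounts for at most one path. The last sentence follows from~\eqref{eq:m}.
\end{proof}

The next lemma is the heart of the argument: a path that gets no help pays for every inversion.

\begin{lemma}\label{lem:cost}
Let $D$ be a DAG on $V(G)$ that underestimates no distance, and let $<$ be a topological order of $D$. Let $\pi$ be a critical path from $s$ to $t$ that is helped by no edge of $E(D)\setminus E(G)$. If $I$ layers are inverted for $\pi$, then $\dist_D(s,t)\ge\Gamma I$.
\end{lemma}
\begin{proof}
Let $Z$ be an $s$--$t$ path in $D$. Replace each of its edges with a shortest path of $G$. This gives a walk $\omega$ that contains all vertices of $Z$ and whose length is at most the weight of $Z$. By Claim~\ref{clm:unique}, $\omega$ passes through $X_0,\dots,X_{\ell+1}$ in order, and for $1\le j\le\ell$ its part in $X_j$ is a walk from $\en_j$ to $\ex_j$. An edge of $Z$ that skips a block is not in $G$, so it would help $\pi$ by (a). Hence $Z$ visits every $X_j$.

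Fix an inverted layer $j$, and let $z$ and $z'$ be the first and last vertices of $Z$ in $X_j$. The only edge of $G$ from $X_{j-1}$ to $X_j$ ends at $\en_j$. So if $z=\ex_j$, the edge of $Z$ entering $z$ is not in $G$, and it helps $\pi$ by (c). Thus $z\ne\ex_j$. Symmetrically, (b) gives $z'\ne\en_j$. We cannot have both $z=\en_j$ and $z'=\ex_j$, because $z\le z'$ while $\ex_j<\en_j$.

Therefore the part of $\omega$ in $X_j$ contains a vertex other than $\en_j$ and $\ex_j$, and so it has more than one edge. Its projection to $H$ is a walk from $u_{\lambda,j}$ to $v_{\lambda,j}$ of the same length. As $H$ is an obstacle, this length is at least $\Gamma$. Summing over the inverted layers proves the lemma.
\end{proof}

\subsection{Finishing the Proof for Small Distortion}

\begin{lemma}\label{lem:many}
Let $H$ be a $(\Gamma,\varphi)$-obstacle of size $h$, let $K\ge1$, and let $\ell=\lceil24\ln n/\varphi\rceil$. There is an unweighted $n$-node directed graph in which every cover with distortion $\alpha\le\varphi\Gamma/6$ and at most $Km$ additional edges has at least
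\[
\frac{n}{(hK\ell)^{O(1)}\cdot2^{O(\sqrt{\log n\log\ell})}}
\]
DAGs.
\end{lemma}
\begin{proof}
Let $q=\lceil16K\ell\rceil$. We prove the bound $n/(8Q^2R^2)$, which has the stated form by~\eqref{eq:params}. If~\eqref{eq:assume} fails, then $n<QR\cdot hq\le Q^2R$ and there is nothing to prove. So assume~\eqref{eq:assume} and construct $G$.

Call a critical path \emph{easy} for an order if at most $\varphi\ell/2$ of its layers are inverted. By Claim~\ref{clm:prob} and the Chernoff bound, a fixed path is easy for a fixed order with probability at most $e^{-\varphi\ell/8}\le n^{-3}$. For paths on distinct lines, these events are independent. So the probability that some order has $n$ easy paths on distinct lines is at most
\[
n!\cdot M^n\cdot n^{-3n}\le n!/n^n<1 .
\]
Fix $G$ so that, for every order, fewer than $n$ lines carry an easy path.

Now take a cover as in the statement, and fix a topological order of each of its $g$ DAGs. By Claim~\ref{clm:help}, its additional edges help at most $M/2$ critical paths. Hence at least half of the lines carry a path that is not helped. The endpoints of such a path are at distance at most $\alpha(2\ell+1)\le\Gamma\varphi\ell/2$ in some DAG. By Lemma~\ref{lem:cost}, the path is easy for the order of that DAG. Therefore $gn\ge N^2/2$, and $N\ge n/(2QR)$ gives the bound.
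\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Apply Lemma~\ref{lem:many} to the obstacle of Lemma~\ref{lem:obstacle} with $k=\lceil24\alpha\rceil$ and $s=2$. Then $\varphi\Gamma/6=k/24\ge\alpha$, $h=2^{O(\alpha)}$, and $\ell=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:many} with $K=n^\delta$ to the obstacle of Lemma~\ref{lem:gapobstacle} with $k=\lfloor n^\delta\rfloor$. Then $\varphi\Gamma/6\ge\gamma(k)/18$, and $h$ and $\ell$ are $n^{O(\delta)}$. The lemma gives $n^{1-O(\sqrt\delta)}$ DAGs, which is at least $n^{1-\eps}$ for small $\delta$.
\end{proof}

\subsection{Finishing the Proof for Large Distortion}

When $\Gamma$ is much larger than $\alpha\ell$, one inversion is enough to defeat a DAG. We then need a path with an inversion in each of $g$ orders. The next claim bounds the probability of this, however the orders are correlated.

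\begin{claim}\label{clm:hit}
Let $Y_1,\dots,Y_g$ be independent random subsets of a $g$-element set $S$. Suppose that each element lies in each $Y_j$ with probability at least $\varphi$, and that $g\varphi\le1/2$. Then $\Pr[Y_1\cup\dots\cup Y_g=S]\ge g!\,\varphi^g$.
\end{claim}
\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. Condition on $Y_1$, and suppose that $|Y_1|=k\ge1$. By induction, the next $g-k$ sets cover $S\setminus Y_1$ with probability at least
\[
(g-k)!\,\varphi^{g-k}\ \ge\ \frac{(g-1)!\,\varphi^{g-1}}{(g\varphi)^{k-1}}\ \ge\ 2^{k-1}(g-1)!\,\varphi^{g-1}\ \ge\ k\,(g-1)!\,\varphi^{g-1}.
\]
The last bound also holds for $k=0$. Taking expectations and using $\mathbb E|Y_1|\ge g\varphi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\delta>0$ be a small constant, and set
\[
K=n^\delta,\qquad k=\lceil\delta\log n\rceil,\qquad t=\lceil4\alpha/k\rceil,\qquad g=\Bigl\lfloor\frac{\delta\log n}{\log(4et)}\Bigr\rfloor .
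\]
We show that more than $g$ DAGs are needed. This suffices because $\log(4et)=O(\log(2+\alpha/\log n))$ for fixed $\delta$. If $g\le1$, the theorem asks only for a small constant, which is trivial. So assume $g\ge2$, which implies $t\le n^\delta$.

Take the obstacle of Lemma~\ref{lem:obstacle} with this $k$ and $s=gt$. It has $\Gamma=kgt\ge4\alpha g$ and $g\varphi=1/(4t)$. Put
\[
p=g!\,\varphi^g\ge(4et)^{-g}\ge n^{-\delta},\qquad\ell=g,\qquad q=\lceil32Kg/p\rceil .
\]
Then $h$, $q$ and $Q$ are $n^{O(\delta)}$ with absolute implied constants, and $R=n^{o(1)}$. So $N=n^{1-O(\delta)}$, and~\eqref{eq:assume} holds for small $\delta$. Construct $G$.

Fix $g$ orders, and call a critical path \emph{blocked} if it has an inverted layer in each of them. For a fixed path, let $Y_j$ be the set of orders in which layer $j$ is inverted. By Claims~\ref{clm:prob} and~\ref{clm:hit}, the path is blocked with probability at least $p$. Thus the fractions of blocked paths on the different lines are independent $[0,1]$-valued variables, each with mean at least $p$. By the Chernoff bound, at most $pM/2$ paths are blocked with probability at most
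\[
e^{-pN^2/8}=e^{-n^{2-O(\delta)}}<(n!)^{-g}.
\]
So we can fix $G$ such that every choice of $g$ orders blocks more than $pM/2$ critical paths.

Suppose that $G$ has an $\alpha$-cover with at most $g$ DAGs and at most $Km$ additional edges. Pad it with empty DAGs to exactly $g$, and fix a topological order of each. By Claim~\ref{clm:help}, at most $pM/4$ critical paths are helped, so some blocked path is not. By Lemma~\ref{lem:cost}, its endpoints are at distance at least $\Gamma\ge4\alpha g>\alpha(2g+1)$ in every DAG. Their distance in $G$ is at most $2g+1$, a contradiction.
\end{proof}

\section{Open Problems}

The remaining gap in the distortion is the factor $\log\log n$. By Theorem~\ref{thm:gap}, covers with distortion $O(\log n)$ would prove $\gamma(k)=\Theta(\log k)$, and any superlogarithmic lower bound on $\gamma$ would carry over to DAG covers. Is there a converse, giving covers with distortion $O(\gamma(n^{O(1)}))$?

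Our hard graphs are dense. Adding isolated nodes shows that distortion $o(\log n)$ requires $n^{1/2-o(1)}$ DAGs even when $m=O(n)$. We do not know the right exponent for sparse graphs.

\end{document}
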